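\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmn}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of Fakhruddin's theorem]{A short proof of Fakhruddin's
  theorem on $2$-adically uniformised fake projective planes}
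\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Fakhruddin constructed exceptional collections of three line bundles
  on the fake projective planes uniformised by torsion free lattices
  in $\PGL_3(\Q_2)$, and determined the Hochschild cohomology of their
  orthogonals. We give a short proof of his theorem. The vanishing
  statement on which it rests is obtained by cubing a section and
  looking at its poles on one component of the special fibre. The
  proof also covers the fake projective plane of Allcock and Kato.
\end{abstract}

\maketitle

\section{Introduction}

A fake projective plane is a smooth projective surface with ample
canonical bundle, $p_g=q=0$ and $c_1^2=3c_2=9$. Mumford
\cite{mumford} obtained the first one as the quotient of the two
dimensional Drinfeld space $\Omega$ by a torsion free lattice in
$\PGL_3(\Q_2)$. Two further torsion free lattices give fake projective
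planes \cite{cmsz, ishida-kato}, and Allcock and Kato
\cite{allcock-kato} obtained a fourth example from a lattice which has
torsion but acts freely on $\Omega$.

Galkin, Katzarkov, Mellit and Shinder \cite{GKMS} conjectured that if
the canonical bundle of a fake projective plane has a cube root, then
$O,H^{-1},H^{-2}$ is an exceptional collection for some such root $H$.
For the three surfaces coming from torsion free lattices, Fakhruddin
\cite[Theorem 4.1]{fakhruddin} proved a stronger statement and
computed the Hochschild cohomology of the orthogonal category. Our
purpose is to give a short proof of his theorem. The full statement is
Theorem \ref{thm:main}; it contains the following.

\begin{thmn}
  Let $\Gamma\subset\PGL_3(\Q_2)$ be a discrete cocompact subgroup
  acting freely on $\Omega$, and suppose that $M=\Omega/\Gamma$ is a
  fake projective plane. Over $\Q_2(\sqrt[3]{2})$ the canonical bundle
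  of $M$ has a cube root $H$ for which $O,H^{-1},H^{-2}$ is an
  exceptional collection. The right orthogonal of the collection has
  no Hochschild homology, and its Hochschild cohomology has Poincar\'e
  polynomial $1+28z^3+54z^4+27z^5$.
\end{thmn}

We do not assume that $\Gamma$ is torsion free, so this includes the
Allcock--Kato surface, which was left open in \cite{fakhruddin}.

\smallskip

The difficulty is to show that $H$, $H^2$ and their twists by
characters of $\Gamma$ have no sections. Fakhruddin adds up the Galois
conjugates of a hypothetical divisor, proves by a ramification
argument that the specialisation of the sum is divisible by $3$, and
then excludes, configuration by configuration, the plane curves of
degree $8$ over $\F_2$ which could arise. We keep his idea of
specialising and exploiting divisibility by $3$, but apply it to a
differential form. If $s$ is a nonzero section of $H^d$, then $s^3$ is
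a $d$-canonical form. Suitably scaled, it reduces to a nonzero
rational $d$-canonical form on $\bP^2$ with poles of order at most
$d$. This form is a cube up to a constant, so the orders of its poles
are multiples of $3$. For $d=1,2$ it therefore has no poles, which is
impossible on $\bP^2$. No Galois theory, generators of $\Gamma$ or
enumeration of curves is needed. The Hochschild cohomology is then
read off from three exact triangles.

\smallskip

The vanishing has a known analogue for curves: cocompact discrete
subgroups of $p$-adic $\SL_2$ have no automorphic forms of weight one.
This goes back to Schneider and Stuhler \cite{schneider-stuhler}.
Grosse-Kl\"onne \cite[Theorem 2.1, Corollary 2.2]{gk-curves} proved it
by constructing an integral structure which has negative degree on
each component of the special fibre, and he studied integral
structures in all dimensions in \cite{gk-higher}. Our argument is a
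two dimensional counterpart of his, in which taking the cube makes the
construction of an integral structure unnecessary. Other cases of the
conjecture of \cite{GKMS} are proved in \cite{GKMS, keum, GKS,
  lai-yeung}, by methods which depend on automorphisms of the surface.

\section{Line bundles on quotients of Drinfeld space}

\subsection{}\label{s:model}
The space $\Omega$ is the rigid analytic complement in $\bP^2_{\Q_2}$
of all $\Q_2$-rational lines. Let $\sX$ be its formal model over
$\Z_2$. We use the following standard facts \cite{mustafin, kurihara,
  mumford}.
\begin{enumerate}[(i)]
\item $\sX$ is regular and flat over $\Z_2$, and its special fibre is
  a reduced divisor with normal crossings. The action of
  $\PGL_3(\Q_2)$ on $\Omega$ extends to $\sX$ and permutes the
  components of the special fibre transitively.
\item One component, $B$, is the blowup of $\bP^2_{\F_2}$ at its seven
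  rational points. The other components cut out on $B$ the sum
  $\Sigma$ of the exceptional curves and the strict transforms of the
  seven rational lines. Removing the other components from $\sX$
  leaves an affine formal scheme $\sU$. Compatibly with
  $\Omega\subset\bP^2_{\Q_2}$, this is the open subset of the formal
  completion of $\bP^2_{\Z_2}$ obtained by removing the seven lines.
\item If $\Gamma\subset\PGL_3(\Q_2)$ is discrete, cocompact and
  torsion free, then $\sX\to\sX/\Gamma$ is \'etale and $\sX/\Gamma$ is
  the formal completion of a flat projective $\Z_2$-scheme $\sM$.
\end{enumerate}
The relative dualising sheaf $\omega_{\sX}$ is a line bundle which
agrees with the sheaf of relative $2$-forms on the smooth locus. By
adjunction,
\begin{equation}\label{eq:adj}
  \omega_{\sX}|_B=\omega_B(\Sigma).
\end{equation}

From now on $\Gamma$ is any discrete cocompact subgroup of
$\PGL_3(\Q_2)$ acting freely on $\Omega$; freeness is automatic when
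$\Gamma$ is torsion free. Such a group is finitely generated, so by
Selberg's lemma it has a torsion free normal subgroup of finite index.
Hence $M=\Omega/\Gamma$ is a smooth projective surface. For a finite
extension $K$ of $\Q_2$, rigid GAGA identifies line bundles on $M_K$
and their sections with $\Gamma$-equivariant line bundles on
$\Omega_K$ and their invariant sections.

\subsection{}\label{s:roots}
Let $k=\Q_2(\sqrt[3]{2})$. Every unit of $\Z_2$ is a cube, and $k$
contains no nontrivial cube root of unity. So each element of
$\Q_2^\times$ has exactly one cube root in $k$, and
\[
\PGL_3(\Q_2)\longrightarrow\SL_3(k),\qquad
[g]\longmapsto(\det g)^{-1/3}g,
\]
is a well defined homomorphism. Fix a finite extension $K$ of $k$.
Through this homomorphism $\PGL_3(\Q_2)$ acts on the restriction of
$O(-1)$ to $\Omega_K$. Let $x_0,x_1,x_2$ be the homogeneous
coordinates. The isomorphism
\begin{equation}\label{eq:cube}
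  O(-3)\xrightarrow{\ \sim\ }\omega_{\bP^2},\qquad
  x_0^{-3}\longmapsto
  \theta:=\mathrm{d}(x_1/x_0)\wedge\mathrm{d}(x_2/x_0),
\end{equation}
is $\SL_3$-equivariant. Therefore $O(-1)$ descends to a line bundle
$H$ on $M_K$ with $H^3\cong\omega_{M_K}$.

A character $\psi:\Gamma\to K^\times$ of finite order defines a
torsion line bundle $T_\psi$ on $M_K$. We let $P\subset\Pic(M_K)$ be
the group of all the line bundles $H^d\otimes T_\psi$, $d\in\Z$, and
call $d$ the \emph{degree} of $H^d\otimes T_\psi$.

In \cite{fakhruddin} the field $K$ is the Galois closure of $k$, and
the group called $P$ is generated by the bundles attached to quadratic
characters and by the cube roots of $\omega_{M_K}$ attached to lifts
of $\Gamma$ to $\SL_3(K)$. Two lifts differ by a character with values
in $\mu_3$, so that group is contained in ours. The two notions of
degree agree, as both are determined by the numerical equivalence
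$L^3\equiv\omega_{M_K}^{\deg L}$.

\section{Vanishing of cohomology}

\begin{prop}\label{prop:cohom}
  Suppose that $M$ is a fake projective plane, and let $L\in P$ have
  degree $d$.
  \begin{enumerate}
  \item For $d=1$ and $d=2$, all the cohomology of $L$ vanishes.
  \item For $d=-1,-2,-3$, the cohomology of $L$ is concentrated in
    degree $2$, where it has dimension $3,6,10$ respectively.
  \end{enumerate}
\end{prop}

\begin{proof}
  Riemann--Roch gives $\chi(L)=(d-1)(d-2)/2$, so (2) follows from
  Kodaira vanishing. In (1), both $L$ and $\omega_{M_K}\otimes L^{-1}$
  are elements of $P$ of degree $1$ or $2$. Lemma \ref{lem:cube} and
  Serre duality give $h^0(L)=h^2(L)=0$, and then $h^1(L)=-\chi(L)=0$.
\end{proof}

In the next lemma $M=\Omega/\Gamma$ need not be a fake projective
plane. This allows us to pass to finite covers.

\begin{lem}\label{lem:cube}
  If $L\in P$ has degree $d\in\{1,2\}$, then $H^0(M_K,L)=0$.
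\end{lem}

\begin{proof}
  Suppose that $s$ is a nonzero section of $L=H^d\otimes T_\psi$.
  After pulling back to the cover defined by a torsion free subgroup
  of finite index in $\ker\psi$, we may assume that $\Gamma$ is
  torsion free and $L=H^d$. Then $s^3$ is a nonzero section of
  $\omega_{M_K}^d$.

  Let $R$ be the ring of integers of $K$, with uniformiser $\varpi$
  and residue field $\kappa$. The module $H^0(\sM_R,\omega_{\sM_R}^d)$
  is a lattice in $H^0(M_K,\omega_{M_K}^d)$. Choose $c\in K^\times$ so
  that $cs^3$ lies in this lattice and is not divisible by $\varpi$ in
  it. The special fibre of $\sM_R$ is reduced, so $cs^3$ is nonzero on
  one of its components. Now pull back to $\sX_R$, regarding $s$ as a
  section of $O(-d)$ on $\Omega_K$. We have no further use for the
  $\Gamma$-invariance of $s$, so by \S\ref{s:model}(i) we may
  translate $s$ by an element of $\PGL_3(\Q_2)$ and assume that
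  \[
  \eta:=(cs^3)|_{B_\kappa}\neq0 .
  \]
  Regard $\eta$ as a rational $d$-canonical form on $\bP^2_\kappa$,
  and let $D$ be its divisor there. By \eqref{eq:adj}, the poles of
  $\eta$ lie on the seven $\F_2$-rational lines and have order at most
  $d$. Thus \emph{every coefficient of $D$ is at least $-d$}.

  Write $s=fx_0^{-d}$, with $f$ an analytic function on $\Omega_K$. By
  \eqref{eq:cube} we have $cs^3=cf^3\theta^d$, and $\theta$ generates
  the dualising sheaf on $\sU_R=\Spf A$. On the generic fibre of
  $\sU_R$ the function $f$ is a nonzero element of $A[1/\varpi]$, say
  $f=\varpi^af_0$ with $f_0\in A\smallsetminus\varpi A$. Since
  $A/\varpi A$ is a domain, $f_0^3\notin\varpi A$. But $cf^3$ also
  lies in $A\smallsetminus\varpi A$, because $cs^3$ is integral and
  $\eta\ne0$. So $u=c\varpi^{3a}$ is a unit of $R$, and reducing
  modulo $\varpi$ gives
  \[
  \eta=\bar u\,\bar f_0^{\,3}\,\theta^d,\qquad
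  D=3\dv(\bar f_0)-3d\,\{x_0=0\}.
  \]
  Thus \emph{every coefficient of $D$ is divisible by $3$}.

  As $d<3$, these two properties force $D$ to be effective. This
  contradicts $\deg D=-3d<0$.
\end{proof}

\begin{rem}
  In \cite{fakhruddin}, divisibility by $3$ is established for a Weil
  divisor on the non-normal special fibre of $\sM$, where each of the
  seven lines is glued to an exceptional curve. That controls only the
  sum of the multiplicities along two glued curves, which is why an
  analysis of configurations is needed there. The formula for $\eta$
  controls the multiplicity along each line separately.
\end{rem}

\section{Exceptional collections and their orthogonals}

Let $X$ be a smooth projective variety over $K$ and $\Db(X)$ its
bounded derived category of coherent sheaves. Objects $L_0,\dots,L_n$
form an \emph{exceptional collection} if $\Ext^\bullet(L_i,L_i)=K$ for
all $i$ and $\Ext^\bullet(L_i,L_j)=0$ for $i>j$. Let
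$\cA=\langle L_0,\dots,L_n\rangle^\perp$ be the right orthogonal of
such a collection, and let $\Delta\subset X\times X$ be the diagonal.
We need three general facts about Hochschild (co)homology.
\begin{enumerate}
\item[(H1)] The Hochschild--Kostant--Rosenberg theorem (see
  \cite{kuznetsov-hh}): $HH_\bullet(X)$ has total dimension
  $\sum_{p,q}h^{p,q}(X)$, and
  $\Ext^t(O_\Delta,O_\Delta)\cong\bigoplus_pH^{t-p}(X,\wedge^pT_X)$.
\item[(H2)] Additivity \cite[Theorem 7.3]{kuznetsov-hh}:
  $HH_\bullet(X)\cong HH_\bullet(\cA)\oplus K^{n+1}$.
\item[(H3)] $HH^\bullet(\cA)\cong\Ext^\bullet(Q,Q)$, where
  $Q\in\Db(X\times X)$ is the kernel of the projection onto $\cA$
  \cite[\S4]{kuznetsov-hh}. This is the object which is right
  orthogonal to all $L_i\boxtimes N$, $N\in\Db(X)$, and receives a
  morphism $O_\Delta\to Q$ with cone in the subcategory that they
  generate.
\end{enumerate}

\begin{thm}[Fakhruddin, for torsion free $\Gamma$]\label{thm:main}
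  Suppose that $M=\Omega/\Gamma$ is a fake projective plane. Put
  $X=M_K$ and $L_0=O_X$, and let $L_1,L_2\in P$ have degrees $-1$ and
  $-2$.
  \begin{enumerate}[(a)]
  \item $L_0,L_1,L_2$ is an exceptional collection in $\Db(X)$.
  \item Its right orthogonal $\cA$ is a quasiphantom, that is,
    $HH_\bullet(\cA)=0$. For $t=0,\dots,5$ the space $HH^t(\cA)$ has
    dimension $1,0,0,28,54,27$ respectively, and it is zero for all
    other $t$. Any two classes of positive degree in
    $HH^\bullet(\cA)$ have product zero.
  \end{enumerate}
\end{thm}

\begin{proof}
  We have $\Ext^\bullet(L_i,L_j)=H^\bullet(X,L_j\otimes L_i^{-1})$,
  and $L_j\otimes L_i^{-1}\in P$ has degree $i-j$. So this space is
  zero for $i>j$ by Proposition \ref{prop:cohom}(1), and it is $K$ for
  $i=j$ since $p_g=q=0$. This proves (a). The Hodge numbers of $X$ add
  up to $3$, so $HH_\bullet(\cA)=0$ by (H1) and (H2).

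  Next we construct the kernel $Q$. The functor
  $N\mapsto L_i\boxtimes N$ has the right adjoint
  $r_i(F)=R\mathrm{pr}_{2*}(\mathrm{pr}_1^*L_i^{-1}\otimes F)$, and
  \[
  r_i(O_\Delta)=L_i^{-1},\qquad
  r_i(L_j\boxtimes N)=\Ext^\bullet(L_i,L_j)\otimes N.
  \]
  Starting from $Q_0=O_\Delta$, use the counits of these adjunctions
  to form exact triangles
  \begin{equation}\label{eq:tri}
    G_p\longrightarrow Q_p\longrightarrow Q_{p+1},\qquad
    G_p=\bigoplus_{j=0}^2L_j\boxtimes r_j(Q_p),\qquad p=0,1,2.
  \end{equation}
  Apply $r_i$ to \eqref{eq:tri}. By (a), the summands of $r_i(G_p)$
  with $j<i$ vanish, and the one with $j=i$ maps isomorphically onto
  $r_i(Q_p)$. For $j>i$, Proposition \ref{prop:cohom}(2) shows that
  $\Ext^\bullet(L_i,L_j)$ lies in degree $2$, with dimension $3$ if
  $j-i=1$ and $6$ if $j-i=2$. Hence
  \[
  r_i(Q_{p+1})\cong\bigoplus_{j>i}\Ext^2(L_i,L_j)\otimes r_j(Q_p)[-1].
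  \]
  Writing $E_{ij}=L_i\boxtimes L_j^{-1}$, we obtain from this
  recursion
  \begin{gather*}
    G_0=E_{00}\oplus E_{11}\oplus E_{22},\qquad
    G_1=\bigl(E_{01}^{\oplus3}\oplus E_{12}^{\oplus3}\oplus
    E_{02}^{\oplus6}\bigr)[-1],\\
    G_2=E_{02}^{\oplus9}[-2],
  \end{gather*}
  and $r_i(Q_3)=0$ for all $i$. So $Q_3$ is the kernel $Q$ of (H3). In
  particular $\Ext^\bullet(G_p,Q_3)=0$ for each $p$, and therefore
  \[
  HH^t(\cA)\cong\Ext^t(Q_3,Q_3)\cong\Ext^t(O_\Delta,Q_3).
  \]

  Put $e^t(F)=\Ext^t(O_\Delta,F)$. We compute $e^\bullet(Q_3)$ from
  the triangles \eqref{eq:tri}. Duality for the diagonal embedding
  gives
  \[
  e^t(E_{ij})=H^{t-2}(X,L_i\otimes L_j^{-1}\otimes\omega_X^{-1}).
  \]
  For $j-i=0,1,2$ this is concentrated in $t=4$, with dimension
  $10,6,3$ respectively, by Proposition \ref{prop:cohom}(2). So
  $e^\bullet(G_p)$ is concentrated in degree $p+4$, with dimension
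  $30,54,27$ for $p=0,1,2$.

  After base change along an embedding $K\hookrightarrow\C$, the
  surface $X$ is a compact ball quotient \cite{yau}, so
  $H^0(X,T_X)=H^1(X,T_X)=0$ by \cite{calabi-vesentini}. Riemann--Roch
  then gives $h^2(T_X)=(7c_1^2-5c_2)/6=8$. By (H1) and Proposition
  \ref{prop:cohom}(2), applied to $\wedge^2T_X=\omega_X^{-1}$, we get
  the first row of the following table of $\dim e^t(Q_p)$. Groups in
  degrees not shown are zero.
  \[
  \begin{array}{c|cccccc}
    t   & 0 & 1 & 2 & 3  & 4  & 5\\ \hline
    Q_0 & 1 & 0 & 0 & 8  & 10 & 0\\
    Q_1 & 1 & 0 & 0 & 28 & 0  & 0\\
    Q_2 & 1 & 0 & 0 & 28 & 54 & 0\\
    Q_3 & 1 & 0 & 0 & 28 & 54 & 27
  \end{array}
  \]
  For the second row, note that $G_0\to O_\Delta$ is a surjection of
  sheaves, since its first component is the restriction
  $O_{X\times X}\to O_\Delta$. If $J$ is its kernel, then $Q_1=J[1]$,
  and $e^4(Q_1)=\Ext^5(O_\Delta,J)=0$ because $X\times X$ is a smooth
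  projective fourfold. The long exact sequence thus gives
  $e^t(Q_1)\cong e^t(Q_0)$ for $t\neq3,4$, and
  \[
  0\to e^3(Q_0)\to e^3(Q_1)\to e^4(G_0)\to e^4(Q_0)\to0,
  \]
  so that $\dim e^3(Q_1)=8+30-10=28$. For $p=1$, and then for $p=2$,
  we have $e^t(Q_p)=0$ for all $t\geq p+3$. Hence
  $e^{p+3}(Q_{p+1})\cong e^{p+4}(G_p)$, while
  $e^t(Q_{p+1})\cong e^t(Q_p)$ for $t\neq p+3$. This gives the last
  two rows.

  Finally, classes of positive degree in $HH^\bullet(\cA)$ have degree
  at least $3$. A product of two of them has degree at least $6$, and
  so vanishes.
\end{proof}

The theorem in the introduction is the case $K=k$, $L_i=H^{-i}$.

\begin{rem}
  The triangles \eqref{eq:tri} are a form of the bar resolution behind
  Kuznetsov's spectral sequence for normal Hochschild cohomology
  \cite{kuznetsov-height}. Fakhruddin uses that spectral sequence, and
  the numbers $30,54,27$ and the first row of the table are taken from
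  his computation. Working with the triangles removes the need for the
  spectral sequence. It also makes the surjectivity of
  $e^4(G_0)\to e^4(Q_0)$ a matter of dimension, whereas
  \cite{fakhruddin} deduces it from Kuznetsov's computation of
  $HH^\bullet(\langle O_X\rangle^\perp)$.
\end{rem}

\end{document}
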